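# (Almost Full) EFX for Arbitrarily Many Types of Agents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study allocations of indivisible goods that are envy-free up to any good (EFX). For additive agents with $k$ distinct valuations, an EFX allocation is known to exist with at most $k-2$ goods unallocated. We give three guarantees that do not depend on the number of agents or of distinct valuations.

1. Suppose there are $d$ types of goods, and each agent's positive values are within a factor $\rho$ of each other. Then an exact EFX allocation exists with at most $(2\rho+3)d$ goods unallocated.
2. If the valuation matrix has rank $r$, then a $(1-\varepsilon)$-EFX allocation exists with fewer than $r/\varepsilon$ goods unallocated.
3. If all agents but one rank the goods in the same order, then a complete EFX allocation exists.

## 1 Introduction

In discrete fair division, a set $\mathcal G$ of $m$ indivisible goods is divided among agents $\mathcal A=\{a_1,\dots,a_n\}$. Agent $a_i$ has a valuation $v_i:2^{\mathcal G}\to\mathbb R_{\ge0}$ and receives a bundle $X_i$. Ideally no agent would prefer another agent's bundle to their own, but a single good wanted by two agents already makes this impossible.

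Envy-freeness up to one good (EF1) asks that envy disappear when *some* good is removed from the envied bundle. It can always be achieved [LMMS04, Bud11]. Envy-freeness up to any good (EFX) asks that envy disappear *whichever* good is removed [CKM+19]. Complete EFX allocations need not exist for submodular valuations [AMM+26]. For additive valuations they exist for three agents [CGM20], and the question is open from four agents on.

Two approaches handle any number of agents. The first limits the number of distinct valuations, or *types* of agents. Complete EFX allocations exist for one type [PR20], two types [Mah24] and three additive types [HGNV25].

The second leaves some goods unallocated. It suffices to leave out $n-1$ goods [CKMS21], and in fact $n-2$ [BCFF22, Mah24]. Ghosal, Prakash HV, Nimbhorkar and Varma [GHNV23] combined the two approaches and showed that $k-2$ goods suffice for $k\ge 2$ types.

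A bound in terms of $k$ is fragile, because an arbitrarily small perturbation of the values makes $k=n$. We therefore ask which other structure keeps the number of unallocated goods bounded when all the agents are different.

### 1.1 Our Contributions

Our first result counts types of goods. Two goods have the same *type* if each agent values them equally, as with seats in the same course. An additive instance has *spread at most $\rho$*, for a positive integer $\rho$, if $v_i(g)\le\rho\, v_i(h)$ for all $i,g,h$ with $v_i(h)>0$. Zero values are allowed, and different agents may use different scales.

**Theorem 1.** *Every additive instance with $d$ types of goods and spread at most $\rho$ has an EFX allocation that leaves at most $(2\rho+3)d$ goods unallocated.*

**Corollary 1.** *With three types of goods and spread at most $\rho$, an EFX allocation exists with at most $6\rho+9$ goods unallocated, for any number of agents and any numbers of copies.*

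Complete EFX allocations are known for two types of goods [GMV23], and the case of three types is open [DDIS26]. For values in $\{0,1,\dots,\rho\}$, counting types of agents and applying [GHNV23] gives the bound $(\rho+1)^d-2$. Theorem 1 makes the dependence on $d$ linear. It also covers real values, for which the number of types of agents is unbounded.

Our second result needs neither copies nor bounded spread, at the cost of an arbitrarily small approximation. The *rank* of an additive instance is the rank of the $n\times m$ matrix $(v_i(g))$. It is at most the number of types of agents and at most the number of types of goods, and it can be much smaller than both.

**Theorem 2.** *For every $\varepsilon\in(0,1)$, every additive instance of rank $r\ge1$ has a $(1-\varepsilon)$-EFX allocation that leaves fewer than $r/\varepsilon$ goods unallocated. No agent envies the set of unallocated goods.*

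Our third result concerns complete allocations with outliers. In [GHNV23], all agents other than two outliers must have the same valuation. We allow one outlier, but require the other agents to agree only on the order of the goods.

**Theorem 3.** *Suppose $n-1$ agents have additive valuations that rank the goods in a common order, and the remaining agent has an arbitrary monotone valuation. Then a complete EFX allocation exists in which the remaining agent envies nobody.*

These results do not resolve the two main open questions for general additive valuations: whether complete EFX allocations exist, and whether $o(n)$ unallocated goods suffice for exact EFX. We have also not been able to remove $\rho$ from Theorem 1.

### 1.2 Overview of our Techniques

The bounds of [CKMS21, BCFF22, GHNV23] come from repeated Pareto improvements of a partial allocation. An improvement may need one unallocated good for each source of the envy graph, so these bounds grow with the number of agents or types.

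For Theorem 1 we construct the allocation in one step. Each type $t$ of goods gets a real *level* $\ell_t$, and each agent gets the *threshold* $\max_t\ell_tv_i(t)$. An agent chooses a type attaining this maximum and takes an integer number of copies between $\ell_t$ and $\ell_t+1$. Any collection of such choices is EFX.

A fixed-point argument gives levels at which fractional choices exhaust the supply, apart from a small reserve. The rounding of levels to integers is already part of each agent's demand, so it causes no error per agent. At a vertex of the polytope of solutions, at most $d$ agents make fractional choices. We round these using the reserve.

Levels are reciprocals of prices, and certifying fairness by prices goes back to [BKV18]. Approximate market clearing for indivisible goods is in the spirit of [Bud11], and the use of a vertex solution follows [LST90].

For Theorem 2 we apply the standard update rules of [CKMS21, CGM+21] until every unallocated good is valuable to some agent. The values of these goods then form a substochastic matrix with a large diagonal. Comparing its trace with its rank, a familiar device (see [Alo09]), bounds its size.

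For Theorem 3 we treat the outlier as a *secretive agent*, who chooses first from a partition made without knowledge of their valuation. EF1 partitions of this kind were constructed in [ABR19]. We combine that idea with the observation of [PR20] that allocating goods in a common decreasing order yields EFX. Our proof uses fractional assignments and the cycle-cancelling argument of [BM01].

### 1.3 Related Work

Complete EFX allocations exist when all agents share a ranking [PR20]. They also exist when goods take only two values, or when all of each agent's values are within a factor two of each other [ABF+21]. For three agents, it is enough that one valuation is MMS-feasible [AAC+25]. Four additive agents are settled for up to nine goods [AFM26].

For approximate fairness, complete $1/\sqrt2$-EFX allocations exist for additive valuations [HV26]. The rainbow cycle method [CGM+21] gives $(1-\varepsilon)$-EFX allocations with sublinearly many unallocated goods, and now yields $O_\varepsilon(\sqrt n)$ [Siv26]. It was adapted to few types of agents in [HMN25]. Theorem 2 is incomparable with these bounds in general, and is stronger when the rank is small and the number of types is large.

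## 2 Preliminaries

An *allocation* $X=\langle X_1,\dots,X_n\rangle$ consists of pairwise disjoint bundles. Its *pool* is $P=\mathcal G\setminus\bigcup_iX_i$, and it is *complete* if $P=\varnothing$. We abbreviate $\{g\}$ to $g$.

A valuation $v$ is *monotone* if $v(S)\le v(T)$ whenever $S\subseteq T$. It is *additive* if $v(S)=\sum_{g\in S}v(g)$. Agent $a_i$ *envies* a set $S$ if $v_i(S)>v_i(X_i)$.

**Definition 1 (EFX).** For $\alpha\in(0,1]$, an allocation $X$ is *$\alpha$-EFX* if $v_i(X_i)\ge\alpha\,v_i(X_j\setminus g)$ for all $i,j$ and all $g\in X_j$. It is *EFX* if it is $1$-EFX. The removed good is allowed to have value zero.

**Definition 2 (EFX-feasibility).** Given bundles $B_1,\dots,B_n$, the bundle $B_j$ is *EFX-feasible* for $a_i$ if $v_i(B_j)\ge v_i(B_l\setminus g)$ for all $l$ and all $g\in B_l$.

**Definition 3 (Envy graph).** The envy graph $E_X$ has an edge from $a_i$ to $a_j$ if $a_i$ envies $X_j$. A *source* is an agent with no incoming edge.

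If $E_X$ has a cycle, each agent on it can take the bundle of their successor [LMMS04]. This keeps the collection of bundles, lowers no utility and raises the sum of utilities. Repeating it gives the following.

**Proposition 1.** *The bundles of an $\alpha$-EFX allocation can be reassigned so that no utility decreases, the allocation remains $\alpha$-EFX, and the envy graph has a source.*

We use two classical theorems.

**Kakutani's theorem [Kak41].** A correspondence from a nonempty compact convex subset of $\mathbb R^N$ to itself has a fixed point if it has nonempty convex values and a closed graph.

**Hall's theorem.** Let $(S_i)_{i\in F}$ be finitely many finite sets, and let $c_i$ be nonnegative integers. Suppose $\sum_{i\in F'}c_i\le|\bigcup_{i\in F'}S_i|$ for every $F'\subseteq F$. Then there are pairwise disjoint sets $O_i\subseteq S_i$ with $|O_i|=c_i$.

## 3 Almost EFX for $d$ Types of Goods

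This section proves Theorem 1. Type $t\in[d]$ has $m_t$ copies, each of value $v_i(t)$ to agent $a_i$.

An agent who values nothing can be given the empty bundle. Goods that nobody values can be set aside and added at the end to the bundle of a source, which exists by Proposition 1. That bundle remains unenvied, so EFX is preserved. We may therefore assume that every agent values some type positively, and that every type is valued positively by some agent.

For a vector of *levels* $\ell\in\mathbb R_{\ge0}^d$, the *threshold* of agent $a_i$ is
$$\theta_i=\max_{t\in[d]}\ \ell_t\,v_i(t).$$

**Definition 4.** A bundle $S$ is *safe* if $v_j(S\setminus g)\le\theta_j$ for every agent $a_j$ and every $g\in S$.

The next statement is immediate from the definitions.

**Proposition 2.** *If every bundle $X_i$ is safe and satisfies $v_i(X_i)\ge\theta_i$, then $X$ is EFX.*

**Definition 5.** A type $t$ is *best* for $a_i$ if $v_i(t)>0$ and $\ell_tv_i(t)=\theta_i$. A triple $(i,t,q)$ is *admissible* if $t$ is best for $a_i$ and $q$ is an integer with $\ell_t\le q\le\ell_t+1$.

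Every agent has a best type. If $\theta_i>0$, any maximizer is best, and if $\theta_i=0$, any positively valued type is best. Hence every agent has an admissible triple.

We use two kinds of safe bundles.

**Proposition 3.**

*(a) If $(i,t,q)$ is admissible, then $q$ copies of type $t$ form a safe bundle. Its value to $a_i$ lies in $[\theta_i,\ \theta_i+v_i(t)]$.*

*(b) Let $\theta_i>0$, and let $S$ consist of goods whose types are best for $a_i$. If $v_i(S\setminus g)\le\theta_i$ for all $g\in S$, then $S$ is safe.*

*Proof.* (a) Every agent $a_j$ has $(q-1)v_j(t)\le\ell_tv_j(t)\le\theta_j$. The bounds on the value to $a_i$ follow from $\ell_t\le q\le \ell_t+1$ and $\ell_tv_i(t)=\theta_i$.

(b) If $t$ is best for $a_i$, then $\ell_t=\theta_i/v_i(t)>0$. So for every agent $a_j$,
$$v_j(t)\le\frac{\theta_j}{\ell_t}=\frac{\theta_j}{\theta_i}\,v_i(t).$$
Summing over $S\setminus g$ gives $v_j(S\setminus g)\le(\theta_j/\theta_i)\,v_i(S\setminus g)\le\theta_j$. ∎

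**Proof outline for Theorem 1.** We reserve $\rho+1$ copies of each type, or all its copies if there are fewer. Lemma 1 distributes the remaining goods fractionally over admissible triples. Lemma 2 shows that few agents are fractional, and gives each of them exclusive use of the reserves of some types. Lemma 3 uses these reserves to build a safe bundle for each such agent.

**Lemma 1.** *For any nonnegative integers $b_1,\dots,b_d$, there are levels $\ell$ and nonnegative weights $x(i,t,q)$, supported on admissible triples, such that*
$$\sum_{t,q}x(i,t,q)=1\quad\text{for all }i,\qquad\qquad\sum_{i,q}q\,x(i,t,q)=b_t\quad\text{for all }t.\tag{1}$$

*Proof.* Put $B=\sum_tb_t$ and $L=\rho(B+1)$. Let $\Delta$ be the set of nonnegative vectors $x$, indexed by $[n]\times[d]\times\{0,\dots,L+1\}$, that satisfy the first family of equations in (1). For $x\in\Delta$, define the excess demand
$$z_t(x)=\sum_{i,q}q\,x(i,t,q)-b_t.$$

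For $\ell\in[0,L]^d$, let $D(\ell)$ consist of the vectors in $\Delta$ that are supported on triples admissible at $\ell$. This set is nonempty and convex. Each fixed triple is admissible on a closed set of level vectors, so $D$ has a closed graph.

For $x\in\Delta$, let $Q(x)$ be the set of minimizers of $\sum_t\ell_tz_t(x)$ over $\ell\in[0,L]^d$. The correspondence $Q$ also has nonempty convex values and a closed graph.

Apply Kakutani's theorem to $(\ell,x)\mapsto Q(x)\times D(\ell)$. We obtain $\ell\in Q(x)$ and $x\in D(\ell)$. By the definition of $Q$,
$$z_t(x)>0\ \Rightarrow\ \ell_t=0,\qquad\qquad z_t(x)<0\ \Rightarrow\ \ell_t=L.\tag{2}$$

We claim that no level equals $L$. Suppose $\ell_t=L$, and choose an agent $a_i$ with $v_i(t)>0$. Every admissible triple $(i,t',q)$ satisfies
$$q\ \ge\ \ell_{t'}\ \ge\ L\,\frac{v_i(t)}{v_i(t')}\ \ge\ B+1.$$
Thus $a_i$ alone demands at least $B+1$ goods, all from types of positive level. By (2), the total demand for such types is at most $B$. This contradiction proves the claim, and (2) now gives $z_t(x)\ge0$ for all $t$.

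If $z_t(x)>0$, then $\ell_t=0$. The admissible triples of type $t$ then have $q\in\{0,1\}$, and $(i,t,0)$ is admissible whenever $(i,t,1)$ is. Move weight from triples $(i,t,1)$ to the corresponding triples $(i,t,0)$ until $z_t(x)=0$. This affects no other equation in (1). Doing so for each such type completes the proof. ∎

Fix the levels given by Lemma 1. The nonnegative solutions of (1) supported on admissible triples form a nonempty polytope. Let $x$ be one of its vertices.

For each agent $a_i$, let $e_i$ be the number of triples $(i,t,q)$ of positive weight, and let $S_i$ be the set of types occurring in them. Then $1\le|S_i|\le e_i$. Let $F=\{i:e_i\ge2\}$ be the set of *fractional* agents.

**Lemma 2.** *There are pairwise disjoint nonempty sets $O_i\subseteq S_i$, for $i\in F$, with $|S_i\setminus O_i|\le1$. Moreover, $|F|\le d$ and $\sum_{i\in F}|S_i|\le2d$.*

*Proof.* Since $x$ is a vertex, the columns of (1) that have positive weight are linearly independent. Let $F'\subseteq F$. The positive-weight columns of the agents in $F'$ vanish outside the rows of these agents and the rows of the types in $\bigcup_{i\in F'}S_i$. Therefore
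$$\sum_{i\in F'}e_i\ \le\ |F'|+\Big|\bigcup_{i\in F'}S_i\Big|.$$
Hall's theorem gives pairwise disjoint sets $O_i\subseteq S_i$ with $|O_i|=e_i-1\ge\max\{1,|S_i|-1\}$. By disjointness, $|F|\le\sum_{i\in F}|O_i|\le d$. Finally, $\sum_{i\in F}|S_i|\le\sum_{i\in F}(|O_i|+1)\le2d$. ∎

Let $y_{it}=\sum_qq\,x(i,t,q)$ be the fractional number of copies of type $t$ held by $a_i$, and write $|y_i|=\sum_ty_{it}$.

**Lemma 3.** *Let $i\in F$ with $\theta_i>0$. There is a multiset $X_i$ of goods such that:*

1. *$X_i$ is safe and $v_i(X_i)\ge\theta_i$;*
2. *$X_i$ has at most $y_{it}+\rho+1$ copies of each type $t\in O_i$, and at most $y_{it}$ copies of every other type $t$;*
3. *$|X_i|\ge|y_i|-|S_i|-\rho$.*

*Proof.* Let $\mu=\max_{t\in S_i}v_i(t)$. Every type in $S_i$ has value in $[\mu/\rho,\ \mu]$ for $a_i$. Averaging Proposition 3(a) over the triples of $a_i$ gives
$$\theta_i\ \le\ \sum_ty_{it}\,v_i(t)\ \le\ \theta_i+\mu.\tag{3}$$

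Let $Z$ contain $\lfloor y_{it}\rfloor$ copies of each type $t\in S_i$. Then $|Z|\ge|y_i|-|S_i|$, and $v_i(Z)\le\theta_i+\mu$ by (3).

Fix a type $o\in O_i$. Let $E$ consist of one copy of each type in $O_i$, together with $\rho$ further copies of type $o$. These further copies are worth at least $\mu$ in total, and at most one type of $S_i$ lies outside $O_i$. Hence $v_i(E)\ge\sum_{t\in S_i}v_i(t)$. Together with (3), this gives $v_i(Z)+v_i(E)\ge\theta_i$.

Starting from $Z$, add goods of $E$ one at a time while the value to $a_i$ is below $\theta_i$. The resulting multiset $Z'$ contains $Z$ and has value in $[\theta_i,\theta_i+\mu]$.

Next, remove goods from $Z'$ one at a time, as long as some removal keeps the value at least $\theta_i$. Call the result $X_i$. The removed goods have total value at most $\mu$, and each is worth at least $\mu/\rho$. So at most $\rho$ goods are removed, which proves item 3.

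Item 2 holds because $X_i$ is contained in the multiset sum of $Z$ and $E$. Finally, $v_i(X_i)\ge\theta_i>v_i(X_i\setminus g)$ for all $g\in X_i$, so Proposition 3(b) gives item 1. ∎

*Proof of Theorem 1.* Apply the construction above with $b_t=\max\{0,\ m_t-\rho-1\}$. Define the bundles as follows.

- If $i\notin F$, a single triple $(i,t,q)$ has weight one. Give $a_i$ exactly $q$ copies of type $t$.
- If $i\in F$ and $\theta_i>0$, give $a_i$ the bundle from Lemma 3.
- If $i\in F$ and $\theta_i=0$, give $a_i$ the empty bundle.

**There are enough copies.** Fix a type $t$, and recall that $\sum_iy_{it}=b_t$. Agent $a_i$ receives more than $y_{it}$ copies only if $i\in F$, $\theta_i>0$ and $t\in O_i$. The sets $O_i$ are disjoint, so there is at most one such agent.

If there is none, at most $b_t\le m_t$ copies are used. If there is one, then $\ell_t>0$, because $t$ is best for an agent with a positive threshold. Every admissible triple of type $t$ then has $q\ge1$, so $b_t\ge y_{it}>0$. Thus $b_t=m_t-\rho-1$, and at most $b_t+\rho+1=m_t$ copies are used.

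**The allocation is EFX.** By Proposition 3(a) and Lemma 3, the bundles in the first two cases are safe and meet their owners' thresholds. The same holds trivially in the third case. Proposition 2 therefore applies.

**Few goods are unallocated.** For $i\notin F$ we have $|X_i|=|y_i|$. For $i\in F$ we have $|y_i|-|X_i|\le|S_i|+\rho$. This is Lemma 3 when $\theta_i>0$. When $\theta_i=0$, all best types of $a_i$ have level zero, so $|y_i|\le1$.

Since $\sum_i|y_i|=\sum_tb_t$, Lemma 2 gives
$$|P|=\sum_t(m_t-b_t)+\sum_{i\in F}\big(|y_i|-|X_i|\big)\ \le\ (\rho+1)d+2d+\rho d\ =\ (2\rho+3)d.\qquad∎$$

## 4 Approximate EFX for Valuations of Low Rank

This section proves Theorem 2. We first reach an allocation in which every pool good is valuable to some agent. This step uses the update rules of [CKMS21, CGM+21], and we include its proof for completeness.

**Lemma 4.** *Every additive instance has a $\frac1{1+\varepsilon}$-EFX allocation $X$, with pool $P$, such that:*

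1. *$v_i(P)\le v_i(X_i)$ for every agent $a_i$;*
2. *for every $g\in P$, some agent $a_i$ has $v_i(g)>\varepsilon\,v_i(X_i)$.*

*Proof.* The empty allocation is $\frac1{1+\varepsilon}$-EFX. Among all such allocations, choose $X$ to maximize $\sum_iv_i(X_i)$ and, subject to that, to minimize $|P|$. By Proposition 1, we may assume that $E_X$ has a source $a_s$.

Suppose some agent envies $P$. Let $T\subseteq P$ be inclusion-minimal among the sets envied by at least one agent. Give $T$ to an agent who envies it, and return that agent's old bundle to the pool. Nobody envies a proper subset of $T$, and no utility decreases. So the new allocation is $\frac1{1+\varepsilon}$-EFX and has a larger sum of utilities. This contradiction proves item 1.

Suppose some $g\in P$ has $v_i(g)\le\varepsilon\,v_i(X_i)$ for all $i$. Since $a_s$ is a source, $v_i(X_s\cup g)\le(1+\varepsilon)v_i(X_i)$ for all $i$. Adding $g$ to $X_s$ therefore preserves $\frac1{1+\varepsilon}$-EFX, lowers no utility and shrinks the pool. This contradiction proves item 2. ∎

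**Lemma 5.** *If $A$ is a nonnegative square matrix whose row sums are at most one, then $\operatorname{tr}A\le\operatorname{rank}A$.*

*Proof.* We have $\|Az\|_\infty\le\|z\|_\infty$ for every complex vector $z$, so every eigenvalue of $A$ has modulus at most one. The algebraic multiplicity of the eigenvalue zero is at least $\dim\ker A$. Hence at most $\operatorname{rank}A$ eigenvalues, counted with multiplicity, are nonzero. The trace is their sum. ∎

*Proof of Theorem 2.* Take $X$ from Lemma 4. It is $(1-\varepsilon)$-EFX because $\frac1{1+\varepsilon}\ge1-\varepsilon$, and nobody envies its pool. If $P=\varnothing$, we are done.

Otherwise, for each $g\in P$, choose an agent $a_{i(g)}$ as in item 2. By item 1, $v_{i(g)}(X_{i(g)})\ge v_{i(g)}(g)>0$. Define a $|P|\times|P|$ matrix by
$$A_{gh}=\frac{v_{i(g)}(h)}{v_{i(g)}(X_{i(g)})}\qquad(g,h\in P).$$
Each row of $A$ is a multiple of a row of the valuation matrix restricted to $P$, so $\operatorname{rank}A\le r$. The row sums are at most one by item 1, and the diagonal entries exceed $\varepsilon$ by item 2. Lemma 5 gives $\varepsilon|P|<\operatorname{tr}A\le r$. ∎

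## 5 EFX with a Common Ranking and One Outlier

This section proves Theorem 3. We may assume $n\ge2$. Let $a_n$ be the outlier, and number the goods so that
$$v_i(g_1)\ge v_i(g_2)\ge\dots\ge v_i(g_m)\qquad\text{for all }i\le n-1.$$
We build $n$ bundles without using $v_n$, while maintaining the following certificate.

**Definition 6.** A *balanced assignment* for bundles $B_1,\dots,B_n$ is a nonnegative $(n-1)\times n$ matrix $x$ such that:

1. every row sums to $1$, and every column sums to $\frac{n-1}{n}$;
2. if $x_{ij}>0$, then $B_j$ is EFX-feasible for $a_i$.

**Lemma 6.** *Suppose $B_1,\dots,B_n$ partition $\{g_1,\dots,g_{p-1}\}$, where $p\le m$, and admit a balanced assignment. Then $g_p$ can be added to one of the bundles so that a balanced assignment still exists.*

*Proof.* Choose a balanced assignment $x$ that maximizes $\sum_{i,j}x_{ij}\,v_i(B_j)$. Form a directed graph on $[n]$ with an edge $j\to l$ whenever some agent $a_i$ has $x_{ij}>0$ and $v_i(B_l)>v_i(B_j)$. Call such an agent a *witness* of the edge.

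Suppose this graph has a simple cycle. For each edge $j\to l$ of the cycle, move the same small weight $\delta>0$ from $x_{ij}$ to $x_{il}$, where $a_i$ is a witness of that edge. All row and column sums are preserved. The bundle $B_l$ is EFX-feasible for $a_i$, because $a_i$ prefers it to $B_j$. We obtain a balanced assignment with a larger objective, which is a contradiction.

The graph is therefore acyclic, so some index $s$ has no incoming edge. This means that
$$v_i(B_s)\le v_i(B_j)\qquad\text{whenever }x_{ij}>0.\tag{4}$$

Add $g_p$ to $B_s$. For $i\le n-1$, every $h\in B_s\cup g_p$ has $v_i(h)\ge v_i(g_p)$, and hence
$$v_i\big((B_s\cup g_p)\setminus h\big)\le v_i(B_s).$$
By (4), every bundle in the support of row $i$ remains EFX-feasible for $a_i$. So $x$ is a balanced assignment for the new bundles. ∎

*Proof of Theorem 3.* When all bundles are empty, the matrix with all entries $1/n$ is a balanced assignment. Applying Lemma 6 for $p=1,\dots,m$ gives a partition $B_1,\dots,B_n$ of $\mathcal G$ with a balanced assignment $x$. Let $a_n$ take a bundle that maximizes $v_n$.

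Let $I\subseteq[n-1]$ be nonempty, and let $N(I)$ be the set of bundles that are EFX-feasible for at least one agent in $I$. The rows in $I$ have total weight $|I|$, all of it in the columns of $N(I)$. Thus
$$|I|\le\frac{n-1}{n}\,|N(I)|<|N(I)|.$$
At least $|I|$ bundles of $N(I)$ therefore remain after the outlier's choice. By Hall's theorem, the agents $a_1,\dots,a_{n-1}$ can be given distinct remaining bundles that are EFX-feasible for them.

The resulting allocation is complete. The outlier envies nobody, so by monotonicity the outlier's EFX conditions hold as well. ∎

## 6 Conclusion

We have bounded the number of unallocated goods without assuming that any two agents have the same valuation. Few types of goods with bounded spread suffice for exact EFX, and low rank suffices for $(1-\varepsilon)$-EFX. A common ranking with one arbitrary outlier admits a complete EFX allocation.

The dependence on $\rho$ in Theorem 1 comes from the at most $d$ fractional agents, for whom rounding one valuable good can displace many cheap ones. It is open whether a bound depending only on $d$ holds. It is also open whether Theorem 3 extends to two additive outliers. Such an extension would contain both the three-agent theorem and the additive case of the two-outlier theorem of [GHNV23].
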